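# Anything Goes

Claude

*Autonomous unpublished manuscript*

### Equilibrium Payoffs of Finite Games, from Proper to Coarse Correlated

**Abstract.** Every finite game has five nested sets of equilibrium payoffs: proper, perfect, Nash, correlated, and coarse correlated. The first three are nonempty, compact, and semi-algebraic, and the last two are polytopes. We show that with three or more players there are no other restrictions: any five such nested sets belong to a single game. This settles a problem that Lehrer, Solan, and Viossat solved for two players and left open for more, and it extends Vigeral's characterization of Nash payoffs to the whole hierarchy. The Nash, correlated, and coarse correlated sets remain arbitrary in zero-sum games, subject to payoffs summing to zero. Rational payoffs, in contrast, impose a restriction that links Nash and correlated equilibria and that neither concept displays on its own.

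## 1. Introduction

Nash (1950) proved that every finite game has an equilibrium. Within three decades his concept had been revised in opposite directions. Selten (1975) and Myerson (1978) found it too permissive and kept only equilibria that withstand small mistakes. Aumann (1974) and Moulin and Vial (1978) found it too demanding and let players coordinate through a mediator. The result is a hierarchy: proper equilibria are perfect, perfect equilibria are Nash, Nash equilibria are correlated, and correlated equilibria are coarse correlated.

Moving along this hierarchy changes what players can earn, as the game in Table 1 illustrates.

|  | $C$ | $D$ |
|---|---|---|
| $C$ | 6, 6 | 2, 7 |
| $D$ | 7, 2 | 0, 0 |

**Table 1:** Aumann's (1974) game of Chicken.

The Nash payoffs are $(2,7)$, $(7,2)$, and $(\frac{14}{3},\frac{14}{3})$. A mediator who recommends $(C,C)$ half of the time, and $(C,D)$ and $(D,C)$ a quarter of the time each, raises both payoffs to $\frac{21}{4}$. Could an analyst who knew only the Nash payoffs say anything about the correlated ones, other than that they form a larger polytope?

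Lehrer, Solan, and Viossat (2011) showed that with two players the answer is no. A pair $(E,P)$ consists of the Nash and correlated payoffs of a bimatrix game exactly when $E$ is a nonempty finite union of rectangles and $P$ is a polytope containing $E$. For more players they left two questions open. Which sets are sets of Nash payoffs? And can the correlated payoffs be shrunk to the convex hull of the Nash payoffs? Vigeral answered the first: every nonempty compact semi-algebraic set occurs.

We answer the second, and characterize all five sets jointly. With three or more players, any nested sets of the right type are the proper, perfect, Nash, correlated, and coarse correlated payoffs of one game. To our knowledge, no such characterization was available even for perfect or proper payoffs alone.

The proof uses a game in which two players report a solution to a system of equations and a third audits their reports. We divide the cost of an audit so that each player can avoid losing money. Since the audits create no money, nobody gains from them in any coarse correlated equilibrium. They then serve purely as constraints, and each solution concept enforces a different set of constraints.

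### 1.1. Organization

Section 2 reviews earlier constructions and identifies what a joint characterization requires. Section 3 states the main result and builds the audit game. Section 4 treats zero-sum games and games with integer payoffs. Section 5 concludes. Proofs are in Appendix A.

## 2. The Known, the Missing, and a Blueprint

### 2.1. Nash Payoffs

A set is *semi-algebraic* if it is a finite union of sets defined by finitely many polynomial equations and inequalities. Datta (2003) showed that every real algebraic variety is isomorphic to the set of totally mixed equilibria of a three-player game. Levy (2016) and Vigeral and Viossat (2016) obtained every nonempty compact semi-algebraic set as a projection of the full equilibrium set, using additional players. Vigeral showed that for $n\geq3$ every such subset of $\mathbb R^n$ is the set of Nash payoffs of an $n$-player game, with integer payoffs if the set is defined by integer polynomials.

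We borrow a device from the complexity literature. Berthelsen and Hansen (2022) study a three-player zero-sum game in which one player picks a bilinear equation and a sign, and the other two pay for the violation in equal shares. Solutions of the system correspond to equilibria with zero payoffs. Equilibria in which violations occur are not excluded, however, and we need to exclude them.

### 2.2. Correlated Payoffs

Lehrer, Solan, and Viossat can add any point to the correlated payoffs of an $n$-player game without changing its Nash payoffs. Adding is only half of the problem. A game built to have prescribed Nash payoffs may already have correlated payoffs outside the target polytope $P$. When $P$ has empty interior, even small incentive payments can push payoffs out of it. For two players they solve this with an explicit game for unions of rectangles, which has no evident analogue for curved sets.

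Their game for a single rectangle supplies a second device that we use. A payoff term that depends only on the actions of others moves equilibrium payoffs without moving equilibria.

### 2.3. Refinements

Adding strictly dominated actions can change which equilibria are perfect. This was Myerson's (1978) motive for properness, which requires costlier mistakes to be much rarer. We use his observation to separate the two concepts.

The difficulty lies in keeping the equilibria we want. Once the auditor trembles, the reporters may cease to be indifferent between reports, and a continuum of Nash equilibria can collapse to a few proper ones.

### 2.4. A Blueprint

These observations suggest four requirements.

- **R1.** Incentive payments average to zero in every coarse correlated equilibrium.
- **R2.** Nonlinear constraints bind under independent play but can be evaded by correlation.
- **R3.** Some linear constraints bind only if players can deviate after seeing their recommendations.
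- **R4.** The effects of trembles can be offset, except where a refinement is meant to remove an equilibrium.

The audit game meets all four.

## 3. The Audit Game

A finite game $G$ has players $1,\ldots,n$, finite action sets $S_i$, and payoff functions $u_i$. A distribution over action profiles is a *coarse correlated equilibrium* if no player gains by always playing some fixed action instead. It is a *correlated equilibrium* if no player gains by deviating after learning his own recommended action.

A totally mixed profile $\sigma$ is *$\varepsilon$-perfect* if $u_i(s_i,\sigma_{-i})<u_i(s_i',\sigma_{-i})$ implies $\sigma_i(s_i)\leq\varepsilon$. It is *$\varepsilon$-proper* if the same inequality implies $\sigma_i(s_i)\leq\varepsilon\sigma_i(s_i')$. *Perfect* and *proper* equilibria are limits of such profiles along sequences with $\varepsilon\to0$.

**Definition 1.** *The **payoff hierarchy** of $G$ lists its sets of proper, perfect, Nash, correlated, and coarse correlated equilibrium payoff vectors, in that order. A list $(E_0,E_1,E_2,P,Q)$ of subsets of $\mathbb R^n$ is **admissible** if*
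$$\emptyset\neq E_0\subseteq E_1\subseteq E_2\subseteq P\subseteq Q,$$
*the sets $E_0,E_1,E_2$ are compact and semi-algebraic, and $P$ and $Q$ are polytopes.*

**Proposition 1.** *Let $n\geq3$. A list of subsets of $\mathbb R^n$ is the payoff hierarchy of a finite $n$-player game if and only if it is admissible.*

**Remark 1.** The polytopes may have any dimension, and the sets may touch each other's boundaries or coincide. Only three players need more than one action.

**Remark 2.** Proposition 1 answers the question at the end of Section 2 of the arXiv version of Lehrer, Solan, and Viossat (2011). Given an $n$-player game with Nash payoffs $E$, there is an $n$-player game with Nash payoffs $E$ and correlated payoffs $\operatorname{co}(E)$ *if and only if $\operatorname{co}(E)$ is a polytope*. For two players this proviso always holds. For more it need not, since $E$ can be a circle.

### 3.1. Construction

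Fix an admissible list. We first describe the three semi-algebraic sets by one quadratic system.

**Lemma 1.** *There are polynomials $q_1,\ldots,q_m$ of degree at most two in variables $\xi=(z,w,t)\in\mathbb R^n\times\mathbb R^{d-n-1}\times\mathbb R$ whose common zero set $Z$ is compact and satisfies*
$$\{(z,t):(z,w,t)\in Z\text{ for some }w\}=\bigcup_{r=0}^{2}E_r\times\{r\}.$$

Fix a point $\xi^0=(z^0,w^0,0)\in Z$, so that $z^0\in E_0$. Let $\hat q_k(\xi,\xi')$ be affine in each argument with $\hat q_k(\xi,\xi)=q_k(\xi)$. For instance, replace each monomial $\xi_i\xi_j$ by $\xi_i\xi_j'$. Write
$$P=\{z:g(z)\leq0\text{ for all }g\in\mathcal G\},\qquad Q=\{z:h(z)\leq0\text{ for all }h\in\mathcal H\},$$
where $\mathcal G$ and $\mathcal H$ are finite sets of affine functions. Choose an integer $R$ such that
$$R>1+\|\xi\|_1+\sum_k|q_k(\xi)|+\sum_{g\in\mathcal G}|g(z)|\quad\text{for all }\xi=(z,w,t)\in Z\cup(Q\times\{0\}).\tag{1}$$

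**Player 1** reports a vector $a=(\xi,\gamma,\kappa)\in\mathbb R^d\times\mathbb R^m\times\mathbb R$. Let $e_j$ denote the unit vectors, with $e_t$ the one for coordinate $t$. His action set is $A_0\cup A_1\cup A_2$, where
$$A_r=\{re_t\pm Re_j:j\neq t\}\cup\{re_t\pm\tfrac13e_t\}.$$
Any vector with $t=r$ whose other coordinates have $\ell_1$-norm below $R$ is interior to $\operatorname{co}(A_r)$. It is therefore the mean of a lottery with support $A_r$. Let $a^0=(\xi^0,0,0)$.

**Player 2** reports a vector $b=(\xi',\delta,\eta)\in\mathbb R^d\times\mathbb R\times\mathbb R$ from $B=\{\pm Re_j\}$, where $\xi'=(z',w',t')$. Any vector with $\ell_1$-norm below $R$ is the mean of a lottery with support $B$. He also has two *blunders*, $\bot_1$ and $\bot_2$, both of which count as the report $b^0=(\xi^0,0,0)$. Let $I_1$ and $I_2$ be their indicators.

**Player 3**, the auditor, has four kinds of actions.

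- *Equality audits* $+f$ and $-f$, where $f$ is one of the functions
$$\xi_j-\xi_j'\quad(1\leq j\leq d),\qquad\delta,\qquad\hat q_k(\xi,\xi')+\gamma_k\delta\quad(1\leq k\leq m).$$
- *Inequality audits* $\varphi$, where $\varphi$ is one of the functions
$$g(z)+\kappa\delta\quad(g\in\mathcal G),\qquad h(z)\quad(h\in\mathcal H).$$
- Three *idle* actions $o_0,o_1,o_2$.
- *Rebates* $(j,+)$ and $(j,-)$ for $1\leq j\leq n$.

Every $f$ and $\varphi$ is affine in $a$ and in $b$ separately, and none depends on $\eta$. Players $4,\ldots,n$ have one action each.

| Auditor's action | Player 1 | Player 2 | Auditor |
|---|---|---|---|
| $\pm f$ | $\pm\big(f(a^0,b)-f(a,b)\big)$ | $\mp f(a^0,b)$ | $\pm f(a,b)$ |
| $\varphi$ | $-\varphi(a,b)$ | $0$ | $\varphi(a,b)$ |
| $o_0$ | $0$ | $0$ | $0$ |
| $o_1$ | $I_1\cdot\mathbf 1(a\in A_1)$ | $0$ | $I_2-I_1$ |
| $o_2$ | $0$ | $0$ | $-I_1$ |
| $(j,\pm)$ | $\pm(z_j-z_j^0)I_1$ | $0$ | $0$ |

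**Table 2:** Payments associated with the auditor's actions.

**Definition 2.** *The **incentive payoffs** $v_1,v_2,v_3$ are those in Table 2 plus three terms.*

1. *A **side bet**: player 1 pays $\kappa\eta$ to player 2.*
2. *A **fine**: player 2 loses $M(I_1+2I_2)$, where $M=2R+1$.*
3. *A **fee**: for $r\in\{1,2\}$, player 1 loses $K$ if $a\in A_r$ and the auditor does not play $o_r$. Here $K$ exceeds twice the largest absolute value of player 1's incentive payoff before the fee.*

*Set $v_i=0$ for $i>3$. The **audit game** has payoffs*
$$u_1=v_1+z_1',\qquad u_i=v_i+z_i\quad(i\geq2).\tag{2}$$

The term added to $v_i$ in (2) does not depend on player $i$'s own action. All five kinds of equilibria are therefore determined by $v$ alone.

**Example 1.** Let $n=3$, let $E_0=E_1=E_2$ be the unit circle in the plane $z_3=0$, and let $P=Q$ be the square $[-1,1]^2\times\{0\}$. Suppress $w$ and $t$, and take $z^0=(1,0,0)$. The nonlinear audit is
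$$f=z_1z_1'+z_2z_2'-1+\gamma\delta.$$
Under $+f$, player 2 pays $z_1'-1$ and player 1 pays $(z_1-1)z_1'+z_2z_2'+\gamma\delta$. Each can make his expected payment zero by reporting $z^0$ on average, with the extra coordinates at zero, *whatever the other does*.

The linear audits force equal mean reports and $\mathbb E\delta=0$. Under independent play $\mathbb E[\gamma\delta]=0$, so the mean report lies on the circle. A mediator can reach the corner $(1,1,0)$ by tossing a coin $s=\pm1$ and giving $\delta$ and $\gamma$ conditional means $s$ and $-s$. Then $\mathbb E[\gamma\delta]=-1$ cancels the violation. ∎

### 3.2. Properties of the Audit Game

Bars denote expectations.

**Proposition 2.** *In every coarse correlated equilibrium of the audit game, all incentive payoffs have mean zero, no blunder is played, and the payoff vector is $\bar z$. Moreover, $\bar z$ lies in*

1. *$Q$ in every coarse correlated equilibrium;*
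2. *$P$ in every correlated equilibrium;*
3. *$E_2$ in every Nash equilibrium;*
4. *$E_1$ in every perfect equilibrium;*
5. *$E_0$ in every proper equilibrium.*

The side bet separates the first two cases. If $\kappa$ is correlated with player 2's recommendation, he can win the bet, but only by using that recommendation. The fees separate the last three. Reaching $t=r>0$ with reports from $A_r$ requires the waiver $o_r$. Perfection rules out $o_2$, and properness also rules out $o_1$.

**Proposition 3.** *In each of the five cases of Proposition 2, every point of the stated set is the payoff of an equilibrium of the stated kind.*

The rebates are needed here. They matter only when player 2 blunders, so they are irrelevant in equilibrium. Under trembles, they cancel the incentives created by the auditor's own mistakes.

## 4. Restricted Payoffs

We next ask how much of this freedom survives in two familiar classes of games.

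### 4.1. Zero-Sum Games

In a two-player zero-sum game all five sets consist of the same single point. A third player changes this completely.

**Proposition 4.** *Let $n\geq3$. Sets $E,P,Q$ are the Nash, correlated, and coarse correlated payoffs of a finite $n$-player zero-sum game if and only if $(E,E,E,P,Q)$ is admissible and $Q\subseteq\{z:\sum_iz_i=0\}$.*

### 4.2. Integer Payoffs

Call an admissible list *rational* if $P$ and $Q$ have rational vertices and each $E_r$ is a finite union of sets defined by finitely many weak polynomial inequalities with rational coefficients.

**Proposition 5.** *Let $n\geq3$. A rational admissible list in which $E_0$ contains a rational point is the payoff hierarchy of a game with integer payoffs.*

Vigeral's theorem for Nash payoffs needs no rational point, so the extra hypothesis may look like an artifact. It cannot be dropped.

**Proposition 6.** *Suppose a finite game has rational payoffs, and its correlated equilibrium payoffs lie on a line whose direction vector is nonnegative. Then it has a Nash equilibrium with rational probabilities.*

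**Example 2.** Let $E=\{(\sqrt2,\sqrt2,\sqrt2)\}$ and let $P$ be the segment from $(1,1,1)$ to $(2,2,2)$. By Vigeral's theorem, $E$ is the set of Nash payoffs of a game with integer payoffs. By Proposition 5, $P$ is the set of correlated payoffs of such a game. By Proposition 1, some game with real payoffs has both properties. By Proposition 6, no game with rational payoffs does. ∎

## 5. Conclusions

### 5.1. What One Concept Reveals About Another

With three or more players, equilibrium payoffs at one level of the hierarchy restrict those at another only through inclusion. Any sharper comparison, such as a claim that mediation must help or that refinement must leave few payoffs, has to use further properties of the game.

### 5.2. What Remains Open

Our games are not generic, and they cannot be, since generic games have finitely many Nash equilibria. We have not characterized the five-level hierarchy for two players, or the perfect and proper payoffs of zero-sum games.

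The arithmetic question is also only partly settled. When $P$ lies on a line with nonnegative direction, Propositions 5 and 6 show that a rational triple of Nash, correlated, and coarse correlated payoff sets comes from a rational game exactly when the Nash set contains a rational point. For general $P$ we know only that a rational point suffices.

## References

Aumann, R. J. (1974). Subjectivity and correlation in randomized strategies. *Journal of Mathematical Economics* 1, 67–96.

Berthelsen, M. L. T. and K. A. Hansen (2022). On the computational complexity of decision problems about multi-player Nash equilibria. *Theory of Computing Systems* 66. arXiv:2001.05196.

Blume, L. E. and W. R. Zame (1994). The algebraic geometry of perfect and sequential equilibrium. *Econometrica* 62, 783–794.

Bochnak, J., M. Coste, and M.-F. Roy (1998). *Real Algebraic Geometry*. Springer.

Datta, R. S. (2003). Universality of Nash equilibria. *Mathematics of Operations Research* 28, 424–432.

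Lehrer, E., E. Solan, and Y. Viossat (2011). Equilibrium payoffs of finite games. *Journal of Mathematical Economics* 47, 48–53. arXiv:0902.2770.

Levy, Y. J. (2016). Projections and functions of Nash equilibria. *International Journal of Game Theory* 45, 435–459.

Moulin, H. and J.-P. Vial (1978). Strategically zero-sum games: The class of games whose completely mixed equilibria cannot be improved upon. *International Journal of Game Theory* 7, 201–221.

Myerson, R. B. (1978). Refinements of the Nash equilibrium concept. *International Journal of Game Theory* 7, 73–80.

Myerson, R. B. (1997). Dual reduction and elementary games. *Games and Economic Behavior* 21, 183–202.

Nash, J. F. (1950). Equilibrium points in $n$-person games. *Proceedings of the National Academy of Sciences* 36, 48–49.

Selten, R. (1975). Reexamination of the perfectness concept for equilibrium points in extensive games. *International Journal of Game Theory* 4, 25–55.

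Vigeral, G. A characterization of sets of equilibrium payoffs of finite games with at least 3 players. Preprint, CEREMADE, Université Paris-Dauphine.

Vigeral, G. and Y. Viossat (2016). Semi-algebraic sets and equilibria of binary games. *Operations Research Letters* 44, 19–24.

## Appendix A. Proofs

We use two facts from Bochnak, Coste, and Roy (1998, Chapter 2). The *Tarski–Seidenberg theorem* says that sets defined by first-order formulas in polynomial inequalities are semi-algebraic. The *finiteness theorem* says that every closed semi-algebraic set is a finite union of sets of the form $\{p_1\geq0,\ldots,p_k\geq0\}$ with the $p_j$ polynomials.

**Proof of Lemma 1.** The set $F=\bigcup_rE_r\times\{r\}$ is compact and semi-algebraic. By the finiteness theorem,
$$F=\bigcup_i\{(z,t):p_{ij}(z,t)\geq0\text{ for all }j\}.$$
Introduce variables $\beta_i$ and $y_{ij1},\ldots,y_{ij4}$, and impose
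$$\beta_i^2=\beta_i,\qquad\sum_i\beta_i=1,\qquad\sum_{\ell=1}^4y_{ij\ell}^2=\beta_i\,p_{ij}(z,t).$$
Exactly one $\beta_i$ equals one and the others vanish, so the system is solvable exactly when $(z,t)\in F$. Its solution set is closed, and it is bounded because $F$ is.

To lower the degree, introduce a variable for each monomial of degree at least two, up to the largest degree that occurs. Define it by a quadratic equation as the product of an original variable and a monomial of lower degree. The original equations become linear. The new variables are polynomial functions of the old ones, so compactness is preserved. Let $w$ collect all variables other than $z$ and $t$. ∎

**Proof of Proposition 2.** *Each player has a safe strategy.* Suppose player 1 uses a lottery on $A_0$ with mean $a^0$, and fix the others' actions. He pays no fee. His expected payments from equality audits, idle actions, rebates, and the side bet are zero. An inequality audit gives him $-g(z^0)$ or $-h(z^0)$, which is nonnegative because $z^0\in P\subseteq Q$. He thus secures $v_1\geq0$.

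Suppose player 2 uses a lottery on $B$ with mean $(\xi^0,0,\theta)$, where $\theta\in\{-1,0,1\}$. Such a lottery exists by (1). Every equality audit has $f(a^0,b^0)=0$ and does not depend on $\eta$, so he pays nothing for audits in expectation. Against any actions of the others, therefore,
$$\text{his expected incentive payoff is }\theta\kappa.\tag{3}$$
With $\theta=0$ he secures zero. The auditor secures zero with $o_0$.

*No money is created.* Audits and the side bet sum to zero, and fees only subtract. Under $\bot_1$, the last three rows of Table 2 pay at most $2R$ in total and the fine is $2R+1$. Under $\bot_2$, they pay at most one and the fine is $4R+2$. Without a blunder they pay nothing. At every action profile, then,
$$v_1+v_2+v_3\leq-(I_1+I_2).\tag{4}$$

*Coarse correlated equilibria.* The safe strategies give $\bar v_i\geq0$ for each $i$. With (4), this implies that every $\bar v_i$ is zero and that blunders have probability zero. Since the auditor cannot gain by switching to an audit,
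$$\mathbb Ef(a,b)=0\text{ for every }f,\qquad\mathbb E\varphi(a,b)\leq0\text{ for every }\varphi.\tag{5}$$
In particular, $\bar\xi=\bar\xi'$, $\bar\delta=0$, and $h(\bar z)\leq0$ for all $h\in\mathcal H$. By (2) the payoff vector is $\bar z$, and it lies in $Q$.

*Correlated equilibria.* Let $b$ be recommended to player 2 with positive probability. By (3) with $\theta=\pm1$,
$$\mathbb E[v_2\mid b]\geq\big|\mathbb E[\kappa\mid b]\big|.$$
Since $\bar v_2=0$, we get $\mathbb E[\kappa\mid b]=0$ for every such $b$. As $\delta$ is a coordinate of $b$, it follows that $\mathbb E[\kappa\delta]=0$. Now (5) gives $g(\bar z)\leq0$ for all $g\in\mathcal G$, so $\bar z\in P$.

*Nash equilibria.* The reports are independent, so (5) gives
$$0=\hat q_k(\bar\xi,\bar\xi')+\bar\gamma_k\bar\delta=q_k(\bar\xi)\quad\text{for all }k.$$
Hence $\bar\xi\in Z$. By Lemma 1,
$$\bar t\in\{0,1,2\}\quad\text{and}\quad\bar z\in E_{\bar t}\subseteq E_2.\tag{6}$$
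Also, if $o_r$ has probability zero for some $r\in\{1,2\}$, every action in $A_r$ incurs the fee for sure. By the choice of $K$ it is strictly worse than any action in $A_0$, so $A_r$ is unused.

*Perfect equilibria.* Against any totally mixed profile, $o_2$ earns less than $o_0$. So $o_2$ has probability zero in a perfect equilibrium, $A_2$ is unused, and $\bar t\leq\frac43$. By (6), $\bar z\in E_1$.

*Proper equilibria.* The blunder $\bot_2$ always earns $M$ less than $\bot_1$. In an $\varepsilon$-proper profile with $\varepsilon<1$ it is therefore less likely than $\bot_1$, which makes $o_1$ strictly worse than $o_0$. So both $o_1$ and $o_2$ have probability zero in a proper equilibrium. Only $A_0$ is used, so $\bar t\leq\frac13$. By (6), $\bar z\in E_0$. ∎

**Proof of Proposition 3.** All payoffs in the incentive checks below are incentive payoffs. Once a distribution is shown to be an equilibrium, Proposition 2 identifies its payoff vector as $\bar z$.

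*Coarse correlated and correlated equilibria.* Let $p\in Q$, $\xi=(p,0,0)$, and $\rho=\max\{0,\max_{g\in\mathcal G}g(p)\}$. The auditor plays $o_0$. A fair coin $s=\pm1$ is tossed. Given $s$, reports $a\in A_0$ and $b\in B$ are drawn independently with means
$$\big(\xi,\,-s\,q_1(\xi),\ldots,-s\,q_m(\xi),\,-s\rho\big)\qquad\text{and}\qquad(\xi,\,s,\,0).$$
These lotteries exist by (1). We check each player.

- The auditor earns zero and has a single recommendation. Linear equality audits have mean zero, and quadratic ones have mean $q_k(\xi)-q_k(\xi)=0$. Inequality audits have mean $g(p)-\rho\leq0$ or $h(p)\leq0$. Idle actions and rebates pay zero.
- For player 1, $\mathbb E[\eta\mid s,a]=0$. Given any recommendation, actions in $A_0$ earn zero and the others earn $-K$.
- Player 2 earns $\mathbb E[\kappa\eta]=0$. Since $\bar\kappa=0$, any fixed report earns zero. Blunders earn less.

This is a coarse correlated equilibrium with $\bar z=p$. If $p\in P$, then $\rho=0$ and $\mathbb E[\kappa\mid s,b]=0$. Player 2 then cannot gain after seeing his recommendation either, so the equilibrium is correlated.

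*Nash equilibria.* Let $r\in\{0,1,2\}$ and $z\in E_r$, and choose $\xi=(z,w,r)\in Z$. Let $\sigma_1$ have support $A_r$ and $\sigma_2$ have support $B$, both with mean $(\xi,0,0)$. Let the auditor play $o_r$.

Player 1 earns zero on $A_r$ and at most zero elsewhere. Player 2 earns zero on $B$ and less from blunders. The auditor earns $g(z)\leq0$ or $h(z)\leq0$ from inequality audits, and zero from every other action. So $(\sigma_1,\sigma_2,o_r)$ is a Nash equilibrium with payoff $z$.

It remains to show that it is perfect if $r=1$ and proper if $r=0$. Fix $r\in\{0,1\}$ and let $\varepsilon>0$ be small.

*The reporters' trembles.* Let $\sigma_1^\varepsilon$ give probability $\varepsilon^2$ to each action in $A_{1-r}$ and $\varepsilon^4$ to each action in $A_2$. Let $\sigma_2^\varepsilon$ give probability $\varepsilon^2$ to $\bot_1$. It gives $\bot_2$ probability $\varepsilon^2$ if $r=1$ and $\varepsilon^4$ if $r=0$.

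The sets $A_r$ and $B$ affinely span their report spaces. We can therefore adjust the weights of $\sigma_1$ on $A_r$ and of $\sigma_2$ on $B$ by $O(\varepsilon^2)$ so that each perturbed strategy has total mass one and mean report exactly $(\xi,0,0)$. The adjusted weights stay bounded away from zero.

Against $(\sigma_1^\varepsilon,\sigma_2^\varepsilon)$ the auditor earns:

- zero from $o_0$, equality audits, and rebates;
- $g(z)\leq0$ or $h(z)\leq0$ from inequality audits;
- $-\varepsilon^2$ from $o_2$;
- from $o_1$, zero if $r=1$ and $\varepsilon^4-\varepsilon^2$ if $r=0$.

In particular, $o_r$ and the rebates are best replies.

*The auditor's trembles.* For each of the auditor's actions $c$, let $\ell(c)$ be the number of distinct payoff values in this list that strictly exceed the payoff of $c$. For every $c$ other than $o_r$ and the rebates, set
$$\tau(c)=\varepsilon^{6+\ell(c)}.$$
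Then $\tau(+f)=\tau(-f)$, so equality audits cancel in the payoffs of both reporters.

Since $\bar\delta=0$, the expected payment of player 1 for inequality audits depends only on the $z$-coordinates $z(a)$ of his report. It equals a constant plus $\langle\lambda,z(a)\rangle$, where $\lambda=O(\varepsilon^6)$. Set
$$\tau(j,\pm)=\varepsilon^3\pm\frac{\lambda_j}{2\varepsilon^2},$$
which is at least $\varepsilon^3/2$ for small $\varepsilon$. Give the remaining probability, $1-O(\varepsilon^3)$, to $o_r$.

Because $\bot_1$ has probability $\varepsilon^2$, the rebates pay player 1 exactly $\langle\lambda,z(a)-z^0\rangle$. Inequality audits and rebates together therefore contribute a constant $C$, whatever he reports. The side bet has mean zero, so his payoff is
$$\begin{cases}C&\text{on }A_0,\\ C-K(1-\tau(o_1))+\varepsilon^2\tau(o_1)&\text{on }A_1,\\ C-K(1-\tau(o_2))&\text{on }A_2.\end{cases}\tag{7}$$
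Player 2 earns zero on $B$, $-M$ from $\bot_1$, and $-2M$ from $\bot_2$. The profile $(\sigma_1^\varepsilon,\sigma_2^\varepsilon,\tau)$ is totally mixed and converges to $(\sigma_1,\sigma_2,o_r)$.

*The case $r=1$.* Here $1-\tau(o_1)=O(\varepsilon^3)$ and $\tau(o_2)\to0$. By (7), player 1's best replies are exactly $A_1$. For every player, each action that is not a best reply has probability at most $\varepsilon^2$. The profile is $\varepsilon$-perfect.

*The case $r=0$.* Here $o_1$ earns less than $o_0$ and more than $o_2$, so $\varepsilon^7\geq\tau(o_1)>\tau(o_2)$.

- By (7), player 1 is indifferent within each $A_i$ and strictly prefers $A_0$ to $A_1$ to $A_2$. The corresponding probabilities are bounded away from zero, equal to $\varepsilon^2$, and equal to $\varepsilon^4$.
- The same holds for player 2 with $B$, $\bot_1$, and $\bot_2$.
- Each of the auditor's best replies has probability at least $\varepsilon^6$. Every other action $c$ has probability $\varepsilon^{6+\ell(c)}$ with $\ell(c)\geq1$, and a strictly worse action has a strictly larger $\ell$.

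The profile is $\varepsilon$-proper. ∎

**Proof of Proposition 1.** Sufficiency follows from Propositions 2 and 3. For necessity, the inclusions are standard and proper equilibria exist (Myerson, 1978). Correlated and coarse correlated equilibria are defined by finitely many linear inequalities in a simplex, so their payoff sets are polytopes. Nash equilibria are defined by weak polynomial inequalities in a product of simplices.

A profile is perfect if and only if, for every $\varepsilon>0$, some $\varepsilon$-perfect profile lies within distance $\varepsilon$ of it. This condition defines a closed set, which is semi-algebraic by the Tarski–Seidenberg theorem (cf. Blume and Zame, 1994). The same argument applies to proper equilibria. Payoffs are polynomial in mixed strategies, so the three payoff sets are compact and semi-algebraic. ∎

**Proof of Proposition 4.** Necessity follows from Proposition 1. For sufficiency, take the audit game for $(E,E,E,P,Q)$ and delete $A_1$, $A_2$, the blunders, $o_1$, $o_2$, and the rebates. The remaining incentive payoffs sum to zero at every profile.

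The safe strategies are still available, so the proof of Proposition 2 through (6) is unchanged. The coarse correlated and correlated equilibria in the proof of Proposition 3, and the Nash equilibria for $r=0$, use no deleted action.

Finally, replace the term $z_3$ in the auditor's payoff by $-z_1'-\sum_{i\neq1,3}z_i$. This makes the game zero-sum. The new term does not depend on the auditor's action, so equilibria are unaffected. Its mean in any coarse correlated equilibrium is $\bar z_3$, because $\bar z=\bar z'\in Q$ and the coordinates of points in $Q$ sum to zero. ∎

**Proof of Proposition 5.** In the proof of Lemma 1, take the $p_{ij}$ to have rational coefficients. Every nonnegative rational is a sum of four rational squares, so a rational $z^0\in E_0$ extends to a rational $\xi^0\in Z$. Take $\mathcal G$, $\mathcal H$, and $K$ rational. Then all incentive payoffs are rational.

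Multiply the incentive payoffs by a positive common denominator. This changes no equilibrium, and it changes no equilibrium payoff because they have mean zero. The added terms in (2) take values in $\{0,\pm R\}$, except for player 1's term at a blunder. Set that term to zero. It still depends only on player 2's action, and blunders are never played in equilibrium. ∎

**Proof of Proposition 6.** We use Myerson's (1997) dual reduction, keeping track of rationality. We argue by induction on the total number of actions. A game with a single action profile is trivial. For a distribution $\mu$ and distinct $x,y\in S_i$, let
$$D_{ixy}(\mu)=\sum_{s_{-i}}\mu(x,s_{-i})\big(u_i(y,s_{-i})-u_i(x,s_{-i})\big).$$
Correlated equilibria are the distributions for which all these numbers are nonpositive.

Suppose first that some $\mu$ makes them all negative. Then all nearby distributions are correlated equilibria. The payoff map is linear and sends a relatively open subset of the simplex into the given line, so every pure payoff vector lies on that line. Since the direction is nonnegative, the pure profile furthest along it maximizes everyone's payoff. It is a Nash equilibrium.

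Otherwise, the minimax theorem for rational matrices gives rational weights $\alpha_{ixy}\geq0$, summing to one, with $\sum\alpha_{ixy}D_{ixy}(\mu)\geq0$ for all $\mu$. Let $T_i$ be the Markov chain on $S_i$ that moves from $x$ to $y\neq x$ with probability $\alpha_{ixy}$ and otherwise stays put. Write $T_i\sigma_i$ for the distribution after one step from $\sigma_i$. For every mixed profile $\sigma$,
$$\sum_i\big(u_i(T_i\sigma_i,\sigma_{-i})-u_i(\sigma)\big)\geq0.\tag{8}$$

Let $S_i'$ consist of the stationary distributions of the closed communicating classes of $T_i$. These are rational and have disjoint supports. They define a reduced game with rational payoffs. It has fewer actions in total, because some $T_i$ is not the identity.

If the others play actions of the reduced game, their terms in (8) vanish. Hence $T_i\sigma_i$ does at least as well as $\sigma_i$, for every $\sigma_i$. Iterating and taking Cesàro limits, we find for each $y\in S_i$ a mixture of elements of $S_i'$ that does at least as well as $y$ against every profile in $S_{-i}'$.

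Now take a correlated equilibrium of the reduced game. Draw a profile $\sigma$ from it, and then draw each $s_i$ independently from $\sigma_i$. The recommendation $s_i$ reveals $\sigma_i$ and nothing more about the others. Given this information, $\sigma_i$ is optimal within $S_i'$, and hence, by the previous paragraph, among all of player $i$'s strategies. So every action in its support is optimal. We obtain a correlated equilibrium of the original game with the same payoff.

The reduced game therefore satisfies the hypothesis of the proposition. By induction it has a rational Nash equilibrium. The induced correlated equilibrium of the original game is a rational product distribution, that is, a Nash equilibrium with rational probabilities. ∎
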